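\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corol}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\trid}{\triangleright}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lL}{\mathsf l}
\newcommand{\lr}{\mathsf r}
\newcommand{\lz}{\mathsf z}

\begin{document}
\title{On the torsion of rack homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the exponent of the torsion in the homology of any finite rack
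grows at most polynomially with the degree, and that it is bounded at the
primes not dividing the order of the abelianized inner automorphism group.
We also show that polynomial growth of arbitrarily high order occurs. In
particular, there are finite quandles for which no positive integer
annihilates the torsion in all degrees.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{rack} is a set $X$ with a binary operation $\trid$ such that each map
$y\mapsto x\trid y$ is an automorphism of $(X,\trid)$. It is a
\emph{quandle} if moreover $x\trid x=x$ for all $x$. These automorphisms
generate the inner automorphism group $G_X^0$, and $X$ is \emph{connected} if
this group is transitive. To a rack one attaches the homology groups $H_n(X)$
of Fenn, Rourke and Sanderson, which are used to define invariants of knots.

Etingof and Gra\~na \cite{eg} computed the cohomology of a finite rack over
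any ring in which $|G_X^0|$ is invertible. Their theorem gives the Betti
numbers, and it shows that every prime in the torsion of $H_n(X)$ divides
$|G_X^0|$. It leaves open which powers of these primes occur. Litherland and
Nelson \cite{ln} obtained the annihilator $|X|^n$ for racks with homogeneous
orbits. The annihilator $|X|$ was obtained by Nosaka \cite{n1} for connected
Alexander quandles, and by Przytycki and Yang \cite{py1} for quasigroup
quandles. Recently Saki and Faghihi \cite{sf} proved the conjecture of
\cite{py1} that $|G_X^0|$ annihilates the torsion of every finite connected
quandle. For an arbitrary finite quandle, Przytycki and Yang proposed the
annihilator $|X|!$ \cite[\S5, footnote]{py1} and asked about $|G_X^0|$
\cite{py2}. We know of no earlier bound, subexponential in $n$, which covers
all finite racks.

The main result of this paper determines how fast the torsion can grow. Let
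$\exp_n(X)$ be the exponent of the torsion in the homology of degree at most
$n$. For every finite rack, with $G=G_X^0$, we prove that
$$\exp_n(X)\quad\text{divides}\quad |G|^{\,3+2\lceil\log_2n\rceil},$$
so that $\exp_n(X)$ is bounded by a polynomial in $n$. Conversely, for every
$d$ we construct a finite quandle with $\exp_n(X)\ge n^d$ for all large $n$.
Thus the theorem of \cite{sf} does not extend to disconnected quandles,
whatever integer is put in place of $|G|$. We also locate the primes
responsible for the growth: if $p$ does not divide $|G^{\rm ab}|$, then all
the $p$-torsion is annihilated by $t|G|$, where $t$ is the least common
multiple of the orders of the maps $y\mapsto x\trid y$. This last bound is
attained.

The upper bounds use the chain algebra and the transfer of Clauwens
\cite{cl}, which are also the tools of \cite{sf}. The new step is to cut a
cycle in the middle instead of removing one letter at a time. The examples use
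a loop space model, due to Nosaka \cite{n2} for connected quandles, and the
idea of Anick \cite{an} and Avramov \cite{av} of producing torsion in loop
space homology from a finitely presented algebra. Their method does not apply
directly, since the cohomology of a finite group imposes relations only modulo
a fixed power of $p$. We find relations which force unbounded torsion even
when imposed only modulo $p^2$, and we realize them in the cohomology of a
finite group.

\section{Definitions and notation}

\begin{defn}
An \emph{augmented rack} is a triple $(G,X,\pi)$, where $G$ is a group, $X$ is
a left $G$-set, and $\pi:X\to G$ is a map such that $\pi(gx)=g\pi(x)g^{-1}$
and $\pi(X)$ generates $G$. The rack operation is $x\trid y=\pi(x)y$.
\end{defn}

Every rack is of this form, with $G=G_X^0$. If $x_i$ are representatives of
the orbits, with stabilizers $H_i$, then $\pi(x_i)$ centralizes $H_i$.
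Conversely, a family of pairs $(H_i,k_i)$, such that $k_i$ centralizes $H_i$
and the conjugates of the $k_i$ generate $G$, defines an augmented rack
$X=\coprod G/H_i$ with $\pi(gH_i)=gk_ig^{-1}$. It is a quandle if $k_i\in H_i$
for all $i$.

\begin{defn}[\cite{cl}]
The differential graded ring $A=A(G,X)$ is generated by $\ZZ G$ in degree $0$
and elements $e_x$, $x\in X$, of degree $1$, with $ge_x=e_{gx}g$ and
$de_x=1-\pi(x)$.
\end{defn}

The products $e_{x_1}\cdots e_{x_n}g$ form a basis of $A$. Writing them as
tuples, we have
\begin{equation}\label{eq:d}
\begin{split}
d(x_1,\ldots,x_n,g)=\sum_{i=1}^n(-1)^{i-1}\Big(&(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_n,g)\\
&-(x_1,\ldots,x_{i-1},x_i\trid x_{i+1},\ldots,x_i\trid x_n,\pi(x_i)g)\Big).
\end{split}
\end{equation}
The \emph{rack complex} is $C=A\otimes_G\ZZ$. It depends only on the rack, and
its homology is $H_\bullet(X)$. Its dual is the complex of \cite{eg}, so for
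finite $X$ the torsion of $H^{n+1}(X,\ZZ)$ is isomorphic to that of $H_n(X)$.

When a prime $p$ is fixed, we put $\OO=\ZZ_{(p)}$ and write $v_p$ for the
valuation. The tensor algebra of $W$ is $T(W)$.

\section{The structure of the complex $A$}

\begin{lemma}\label{lm:triv}
\begin{enumerate}
\item $G$ acts trivially on the homology of any left or right differential
graded $A$-module.
\item For $n\ge1$, the maps $a\otimes1\mapsto ae_{x_i}\otimes 1$ induce an
isomorphism $\bigoplus_iH_{n-1}(A\otimes_{H_i}\ZZ)\to H_n(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to sign, multiplication by $e_x$ is a homotopy between $1$ and $\pi(x)$,
and the $\pi(x)$ generate $G$. For (2), note that in $C$ the last summand of
\eqref{eq:d} vanishes. This is the degree shift of \cite[\S5]{eg}.
\end{proof}

Suppose that $G$ is finite, and let $\Sigma=\sum_{g\in G}g$. We have the
projection $\pr:A\to C$ and the transfer $\tr:C\to A$,
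$a\otimes 1\mapsto a\Sigma$. On homology, by Lemma \ref{lm:triv},
\begin{equation}\label{eq:tr}
\pr\circ\tr=|G|,\qquad \tr\circ\pr=|G|.
\end{equation}
Let $t$ be the least common multiple of the orders of the $\pi(x)$. Then
$u_x=e_x(1+\pi(x)+\cdots+\pi(x)^{t-1})$ is a cycle.

\begin{lemma}\label{lm:step}
Let $w\in H_n(X)$, $n\ge1$, have components
$w_i\in H_{n-1}(A\otimes_{H_i}\ZZ)$, and let $\bar w_i$ be the image of $w_i$
in $H_{n-1}(X)$. Then $t\,\tr(w)=\sum_i\tr(\bar w_i)\,u_{x_i}$.
\end{lemma}
\begin{proof}
Fix $i$ and put $x=x_i$, $H=H_i$. Let $A^H$ be the subcomplex fixed by left
multiplication by $H$. The product of $A$ gives a pairing
$H_\bullet(A\otimes_H\ZZ)\times H_\bullet(A^H)\to H_\bullet(A)$. The $i$-th
terms of the two sides are obtained by pairing $w_i$ with
$te_x\Sigma=u_x\Sigma$ and with $\Sigma u_x$. So it suffices to show that
these two cycles are homologous in $A^H$.

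Write $\Sigma=\Sigma_H\Sigma'$, where $\Sigma_H$ is the sum of the elements of
$H$ and $\Sigma'$ is a sum of coset representatives. By Lemma \ref{lm:triv},
both $u_x\Sigma'$ and $\Sigma'u_x$ are homologous in $A$ to $[G:H]u_x$. Now
multiply on the left by $\Sigma_H$, which commutes with $u_x$.
\end{proof}

Now let $G$ be arbitrary. Let $E$ be a contractible free $G$-complex, and put
$S_{hG}=G\backslash(E\times S)$ for a $G$-space $S$. Choose an equivariant
homotopy $\lambda:X\times E\times[0,1]\to E$ from $(x,e)\mapsto e$ to
$(x,e)\mapsto\pi(x)e$. It gives a map $X_{hG}\times S^1\to BG$, and we put
$$Y=Y(G,X)=BG\cup(X_{hG}\times D^2).$$
In other words, for each $i$ we attach $BH_i\times D^2$ to $BG$ along the map
induced by $H_i\times\ZZ\to G$, $(h,n)\mapsto h\,\pi(x_i)^n$. The space $Y$ is
simply connected, since $\pi(X)$ generates $G$.

\begin{prop}\label{pr:loop}
$H_\bullet(A)\simeq H_\bullet(\Omega Y)$.
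\end{prop}

For transitive augmented quandles this is part of the integral model theorem
of \cite{n2}. We give a proof in general.

\begin{proof}
Let $M$ be the cubical complex with one $n$-cube for each tuple
$(x_1,\ldots,x_n,g)$ and with the faces appearing in \eqref{eq:d}. Its
cellular chain complex is $A$, and $G$ acts freely on it from the left.
Prefixing $x$ to a tuple defines an equivariant homotopy
$\mu:X\times M\times[0,1]\to M$ from $(x,m)\mapsto m$ to
$(x,m)\mapsto\pi(x)m$. Using $\lambda$ and $\mu$, form the space
$$\mathcal E=M_{hG}\cup\big((X\times M)_{hG}\times D^2\big)$$
over $Y$. It is glued from bundles with fibre $M$ by maps which are homotopy
equivalences on fibres. Hence the homotopy fibre of $\mathcal E\to Y$ is $M$
\cite{pu}.

Since the action is free, $\mathcal E$ is homotopy equivalent to
$(G\backslash M)\cup(\Xi\times D^2)$, where $\Xi=G\backslash(X\times M)$. The
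complex $G\backslash M$ has one vertex, and its other cells are the
$\mu(c\times[0,1])$, one for each cell $c$ of $\Xi$. Add the cells
$\mu(c\times[0,1])$ and $c\times D^2$ together, in order of increasing
$\dim c$. Each step is an elementary expansion. So $\mathcal E$ is
contractible, and $M\simeq\Omega Y$.
\end{proof}

\section{Torsion of finite racks}

The main results of the paper are the following two theorems.

\begin{thm}\label{th1}
Let $X$ be a finite rack and $G=G_X^0$.
\begin{enumerate}
\item For $n\ge1$, the torsion of $H_n(X)$ is annihilated by
$|G|^{\,3+2\lceil\log_2n\rceil}$.
\item If the prime $p$ does not divide $|G^{\rm ab}|$, then the $p$-torsion of
$H_n(X)$ is annihilated by $t|G|$ for all $n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{th2}
There is an integer $N$ with the following property. For every prime
$p\equiv1\pmod N$ there is a finite quandle $X$ such that, for all
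sufficiently large $s$, the group $H_n(X)$ with $n=3N(p-1)p^s+1$ contains an
element of order $p^{s+1}$.
\end{thm}

We first combine them.

\begin{corol}
Every finite rack satisfies $\exp_n(X)\le|G|^5n^{2\log_2|G|}$ for $n\ge 1$.
For every $d$ there is a finite quandle with $\exp_n(X)\ge n^d$ for all large
$n$.
\end{corol}
\begin{proof}
The first assertion follows from Theorem \ref{th1}. For the second, choose
$d+1$ primes congruent to $1$ modulo $N$, and let $X$ be the disjoint union of
the corresponding quandles, acting trivially on one another. The rack complex
of each of them is a direct summand of that of $X$. So
$\exp_n(X)\ge cn^{d+1}$ for some $c>0$.
\end{proof}

\begin{remark}
The same results hold for quandle homology. The rack complex $C$ of a quandle
is the direct sum of the quandle complex $C^Q$ and the degenerate complex
\cite{ln}, and the latter is isomorphic to $C\otimes C^Q_{\ge1}$ shifted up by
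one \cite[Theorem 7.1]{pp}. By the K\"unneth formula and induction, $\exp_n$
is the same for the two theories.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th1}]
We begin with (2), working over $\OO$. Since $A$ is a complex of free
$G$-modules with $H_0(A)=\OO$, the cokernel of
$H_1(A)\to H_1(\OO\otimes_GA)$ is $H_1(G,\OO)=0$. As
$\OO\otimes_GA\simeq\Sigma A$, there is for each $x$ a cycle $u'_x\in A_1$
such that $\Sigma e_x$ is homologous to $\Sigma u'_x$ in $\Sigma A$. By Lemma
\ref{lm:triv}, $\Sigma u_x$ is homologous there to $t\Sigma e_x$, and hence to
$t\Sigma u_x'$. So Lemma \ref{lm:step} becomes
$$t\,\tr(w)=\sum_i t\,\tr(\bar w_i)\,u'_{x_i}.$$
If $w$ is torsion, so are the $\bar w_i$. By induction on the degree, $t\,\tr$
kills all torsion classes, and (2) follows from \eqref{eq:tr}.

Now we prove (1). Let $a_n$ be the exponent of the torsion of $H_i(A)$,
$i\le n$. The groups $H_0(X)$ and $H_1(X)$ are free. So $t\,\tr$ kills the
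torsion in degrees at most $2$, by Lemma \ref{lm:step}, and $a_2$ divides
$|G|^2$, by \eqref{eq:tr}. We claim that for $n\ge3$
\begin{equation}\label{eq:half}
|G|^2a_{\lfloor n/2\rfloor+1}\ \text{ annihilates the torsion of }H_n(A).
\end{equation}
Granting this, $a_n$ divides $|G|^{2k}$ for $n\le2^{k-1}+1$, by induction on
$k$. Then (1) follows from \eqref{eq:tr}.

Let $L=A\otimes\ZZ X\otimes A$, with $\ZZ X$ placed in degree $1$. Let
$\bar L$ be its complex of coinvariants for the action
$g(a\otimes x\otimes b)=ag^{-1}\otimes gx\otimes gb$. Multiplication by $|G|$
on $\bar L$ factors through $L$. Let $D:A\to\bar L$ be the derivation with
$D(\ZZ G)=0$ and $De_x=1\otimes x\otimes1$, and let
$$\iota:\bar L\to A\otimes_GA,\qquad
\iota(a\otimes x\otimes b)=ae_x\otimes b-a\otimes e_xb.$$
Both are chain maps, and $\iota Dz=z\otimes1-1\otimes z$.

As a complex of free abelian groups, $A=\bigoplus_iA^{(i)}$, where $A^{(i)}$
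lies in degrees $i,i+1$ and has homology $H_i(A)$ in degree $i$. Put
$j=\lfloor n/2\rfloor$, let $\phi$ be the projection onto
$\bigoplus_{i\le j}A^{(i)}$, and put $\Phi(a)=\sum_g\phi(ag)g^{-1}$. This is a
chain map of right $G$-modules. It equals $|G|$ in degrees $\le j$ and
vanishes in degrees $\ge j+2$. Composing $\iota$ with
$a\otimes b\mapsto\Phi(a)b$, we get a chain map
$$\Psi:\bar L\to A,\qquad
\Psi(a\otimes x\otimes b)=\big(\Phi(ae_x)-\Phi(a)e_x\big)b,$$
which vanishes unless $\deg a\in\{j,j+1\}$. Since $n\ge j+2$, we have
$\Psi Dz=-|G|z$ for $z\in A_n$.

Thus, if $z\in H_n(A)$ is torsion, then $|G|^2z$ is the image of a torsion
class of $H_n(L)$ under $L\to\bar L\to A$. This map vanishes on
$A^{(i)}\otimes\ZZ X\otimes A^{(i')}$ unless $j-1\le i\le j+1$. Such a summand
has homology in degree $n$ only if $i'\le n-1-i\le j+1$. By the K\"unneth
formula, its torsion is then annihilated by $a_{j+1}$. This proves
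\eqref{eq:half}.
\end{proof}

\begin{remark}
The bound in (2) is attained. Let $X$ consist of the five nontrivial elements
of $G=S_3$, so that $t|G|=36$, and localize at $3$. By Lemma \ref{lm:triv},
the orbit of transpositions contributes to $H_3(X)$ the summand
$H_2(A)=H_2(\Omega Y)$. The other orbit gives a map to $Y$ from
$Y'=B\ZZ/3\cup(B\ZZ/3\times D^2)$, which is an isomorphism on $H_3$ by the
five lemma. Now $Y'$ is the nontrivial $B\ZZ/3$-fibration over $S^2$, that is,
the homotopy quotient of $S^3$ by the cube of the Hopf action of $S^1$. So
$H_3(Y)=\ZZ/9$ by the Gysin sequence. The collapse $Y\to S^2\vee S^2$ is an
isomorphism on $H_2$, hence has a section, and so
$H_2(\Omega Y)=H_2(Y)^{\otimes2}\oplus H_3(Y)$. Therefore $H_3(X)$ has an
element of order $9$. A group of this size can be computed by machine, and we
do not claim this example as new.
\end{remark}

The remaining three sections prove Theorem \ref{th2}.

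\section{A quadratic algebra}

Let $F$ be the $\OO$-algebra generated by five letters $\la,\lb,\lL,\lr,\lz$
with the six relations
$$\la\lb-\lb\la=\lr\lL,\qquad \lL\lb=0,\qquad \lb\lr=p\,\lr\lz,\qquad
[\lz,\la]=[\lz,\lL]=[\lz,\lr]=0.$$
For $n\ge0$ put $\eta_n=\lL\,\la^n\lr\,\lz^{2n+1}$, a word of length $3n+3$.

\begin{lemma}\label{lm:eta}
\begin{enumerate}
\item $p\,\eta_n=\sum_{i+j=n-1}\eta_i\eta_j$. In particular, $p\,\eta_0=0$.
\item If $n+1=(p-1)p^s$, then $p^s\eta_n\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), multiply the identity
$\la^n\lb=\lb\la^n+\sum_{i+j=n-1}\la^i\lr\lL\la^j$ by $\lL$ on the left and by
$\lr\lz^{2n}$ on the right.

For (2), consider the divided power ring
$\Gamma=\OO\oplus\bigoplus_{m\ge1}(\OO/pm)\,\epsilon_m$, with
$\epsilon_i\epsilon_j=\binom{i+j}i\epsilon_{i+j}$. The product is well defined
because $i\binom mi=m\binom{m-1}{i-1}$. The series
$g=1+\sum\epsilon_mu^m\in\Gamma[[u]]$ has powers
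$g^k=1+\sum k^m\epsilon_mu^m$, so $g^p=1$. Hence
$y=p-(1+g+\cdots+g^{p-1})$ satisfies $y^2=py$. Writing
$y=\sum_{n\ge0}y_nu^{n+1}$, we get
$$py_n=\sum_{i+j=n-1}y_iy_j,\qquad
y_n=-\Big(\sum_{k=1}^{p-1}k^{n+1}\Big)\epsilon_{n+1}.$$
If $n+1=(p-1)p^s$, the coefficient is a unit, so $y_n$ has order $p^{s+1}$.
Define $\Gamma$-linear operators on the polynomial ring $\Gamma[\xi]$ by
$\lz=1$ and
$$\la\,\xi^n=\xi^{n+1},\quad \lL\,\xi^n=y_n,\quad \lr\,\xi^n=\delta_{n0},\quad
\lb\,\xi^n=p\,\xi^n-\sum_{i+j=n-1}y_j\xi^i.$$
They satisfy the six relations, and $\eta_n\cdot1=y_n$.
\end{proof}

We need relations which are sums of commutators. Let $W$ be the free
$\OO$-module on the set $\mathcal A$ of symbols $x_{ij}$, where $x$ is one of
the five letters and $i\neq j$ lie in $\{1,\ldots,5\}$. Let $r_1,r_2,\ldots$
be the following finitely many elements of $W\otimes W$:
\begin{align*}
&[x_{ij},y_{kl}] &&(j\ne k,\ i\ne l),\\
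&[x_{ij},y_{jk}]-[x_{ij'},y_{j'k}] &&(i\ne k),\\
&\textstyle\sum c_{xy}[x_{ij},y_{jk}] &&(i\ne k,\ \textstyle\sum c_{xy}\,xy
\text{ a defining relation of }F).
\end{align*}
Let $U=T(W)/(r_1,r_2,\ldots)$. There is a homomorphism
$U\to\operatorname{Mat}_5(F)$, $x_{ij}\mapsto xE_{ij}$. The next lemma is the
usual argument with Steinberg relations; compare \cite{km}. We write $F_+$ for
the part of $F$ of positive degree.

\begin{lemma}\label{lm:st}
The maps $x\mapsto x_{ij}$ extend to linear maps $F_+\to U$,
$w\mapsto w_{ij}$, such that $[w_{ij},w'_{jk}]=(ww')_{ik}$ for $i\ne k$.
\end{lemma}
\begin{proof}
We define $w_{ij}$ for nonempty words. By induction on the total length $m$ of
$w$ and $w'$, we prove the stated formula together with $[w_{ij},w'_{kl}]=0$
for $j\ne k$, $i\ne l$. The case $m=2$ is given, so let $m\ge3$.

For the vanishing we may assume that $w=w'' w'''$ with both factors nonempty.
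Choose $s\notin\{i,j,k,l\}$. Then $w_{ij}=[w''_{is},w'''_{sj}]$, and both
entries commute with $w'_{kl}$ by induction.

For the formula, we must show that for a word $v$ of length $m$ the element
$[w_{ij},w'_{jk}]$ depends neither on the factorization $v=ww'$ nor on $j$; we
then call it $v_{ik}$. If $v=ww'w''$ and $i,j,j',k$ are distinct, then
$[w_{ij},w''_{j'k}]=0$, and the Jacobi identity gives
$$[w_{ij},(w'w'')_{jk}]=[(ww')_{ij'},w''_{j'k}].$$
There are at least two factorizations and three choices of $j$, so these
equalities connect all the choices.

Finally, $w\mapsto w_{ij}$ kills the defining relations of $F$. By the
formula, it kills the ideal they generate.
\end{proof}

We now show that imposing the $r_j$ modulo $p^2$ is enough to force large
torsion. Place $W$ in an even degree $N$.

\begin{prop}\label{pr:crit}
Let $\HH$ be a graded $\OO$-algebra. Suppose that $\chi:T(W)\to\HH$ and
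$\rho:\HH\to U$ are homomorphisms of graded algebras such that $\rho\chi$ is
the projection and
$$\chi(r_j)\in p^2\HH+\tors\HH\quad\text{for all }j.$$
Then, for all large $s$, $\HH$ has an element of order $p^{s+1}$ in degree
$3N(p-1)p^s$.
\end{prop}
\begin{proof}
Choose homogeneous $c_j$ with $\chi(r_j)-p^2c_j$ torsion, and let
$\mathfrak c$ be the ideal they generate. The finitely many elements
$\rho(c_j)$ are torsion. So $p^e\rho(\mathfrak c)=0$ for some $e$.

Let $\bar\HH=\HH/\tors\HH$, and let $\bar{\mathfrak c}$ be the image of
$\mathfrak c$. Then $\chi$ induces a homomorphism
$U\to\bar\HH/p^2\bar{\mathfrak c}$. Lift $(\eta_n)_{ij}$ to a homogeneous
element of $T(W)$, and let $h^n_{ij}\in\HH$ be its image under $\chi$. By
Lemmas \ref{lm:eta} and \ref{lm:st}, for distinct $i,j,k$ we have in $\bar\HH$
$$p\,h^n_{ik}\equiv\sum_{n'+n''=n-1}[h^{n'}_{ij},h^{n''}_{jk}]
\pmod{p^2\bar{\mathfrak c}}.$$
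If all $h^{n'}_{ij}$ with $n'<n$ lie in $p\bar{\mathfrak c}$, then the right
side lies in $p^2\bar{\mathfrak c}$. As $\bar\HH$ is torsion free, $h^n_{ik}$
then lies in $p\bar{\mathfrak c}$. By induction this holds for all $n$.

Thus $h^n_{12}=pc+z$, with $c\in\mathfrak c$ and $z$ torsion, both
homogeneous. Let $n+1=(p-1)p^s$ with $s\ge e$. Then
$p^s\rho(z)=p^s(\eta_n)_{12}$, whose image in $\operatorname{Mat}_5(F)$ is
$p^s\eta_nE_{12}\ne0$. So a multiple of $z$ has order $p^{s+1}$.
\end{proof}

\section{A relation with group cohomology}

In this section we realize the $r_j$ by cup products in the cohomology of a
finite group. Adding zero relations, we may assume that $1\le j\le 2m_0-1$
with $m_0$ even. Write
$$r_j=\sum_{a,b\in\mathcal A}c^j_{ab}\,a\otimes b.$$
Each $r_j$ was given as a sum of \emph{terms} $c[a,b]$, with $c\in\ZZ$ and
$a,b\in\mathcal A$. Only the coefficients $c$ depend on $p$. Let $\Theta$ be
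the disjoint union of $\mathcal A$ and the set of terms of all the $r_j$. Put
$$S=\{1,\ldots,2m_0-1\}\sqcup\{0,1\}^\Theta,\qquad N=m_0+2^{|\Theta|-1}.$$
Then $|S|=2N-1$, and $N$ is even, larger than $33$, and independent of $p$.
This is the integer of Theorem \ref{th2}.

From now on $p\equiv1\pmod N$ and $q=p^2$. Let $P=(\ZZ/q)^S$, with basis
$g_s$. Let $\Delta\subset(\ZZ/q)^\times$ be the subgroup of order $N$, acting
on $P$ by scalars, and put $K=P\rtimes\Delta$. Recall that
$$H^\bullet(P,\ZZ/q)=\textstyle\bigwedge(x_s)\otimes(\ZZ/q)[y_s],$$
with $\deg x_s=1$, $\deg y_s=2$ and Bockstein $\beta x_s=y_s$. In positive
degrees $H^\bullet(P,\OO)$ embeds in this ring as the image of $\beta$. The
cohomology of $K$ consists of the $\Delta$-invariants. These are spanned by
the monomials whose number of factors is divisible by $N$.

Order $S$, and write $x_I$ and $g_I$ for the exterior products indexed by
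$I\subset S$. Put $\gamma_j=\beta(y_jx_S)\in H^{2N+2}(P,\OO)$. To a linear map
$\sigma:\bigwedge^NP\to W/q$ we attach the classes
$\alpha_a\in H^{N+1}(P,\OO)$, $a\in\mathcal A$, defined by
$$\sum_a\alpha_a\otimes a=\sum_{|I|=N}\beta x_I\otimes\sigma(g_I).$$
All these classes are $\Delta$-invariant.

\begin{lemma}\label{lm:sigma}
One can choose $\sigma$ so that:
\begin{enumerate}
\item $\alpha_a\alpha_b=\sum_jc^j_{ab}\gamma_j$ for all $a,b\in\mathcal A$;
\item for each $a\in\mathcal A$ there is a subset $I_a$ with
$\sigma(g_{I_a})=a$;
\item $\ker\sigma$ is spanned by a set $\mathcal D$ of elements
$w=h_1\wedge\cdots\wedge h_N$, where $h_1,\ldots,h_N$ is part of a basis of
$P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two $N$-element subsets $I,J$ of $S$ always meet. If $|I\cap J|\ge2$, then
$x_I\,\beta x_J=0$. If $I\cap J=\{j\}$, then
$x_I\,\beta x_J=\varepsilon(I,J)\,y_jx_S$ for a sign $\varepsilon(I,J)$, and
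hence $\beta x_I\,\beta x_J=\varepsilon(I,J)\gamma_j=-\beta x_J\,\beta x_I$.

For $\theta\in\Theta$, choose an $N$-element set $I_\theta$ which meets
$\{0,1\}^\Theta$ in $\{\omega:\omega_\theta=1\}$. If $\theta$ is a term of
$r_j$, require that $j\in I_\theta$, and put
$J_\theta=(S\setminus I_\theta)\cup\{j\}$. Call the sets $I_\theta,J_\theta$
\emph{marked}. Define $\sigma(g_{I_a})=a$ for $a\in\mathcal A$, and
$$\sigma(g_{I_\theta})=\varepsilon(I_\theta,J_\theta)\,c\,a,\qquad
\sigma(g_{J_\theta})=b\qquad\text{for a term }\theta=c[a,b].$$
Put $\sigma(g_I)=0$ for unmarked $I$. The only pairs of marked sets meeting in
a single element are the pairs $\{I_\theta,J_\theta\}$. This gives (1), and
(2) is clear.

Let $I$ be one of the two sets attached to a term, with $\sigma(g_I)=c'a$.
Write $I\setminus I_a=\{i_1,\ldots,i_k\}$ and
$I_a\setminus I=\{i'_1,\ldots,i'_k\}$, and put
$$w_I=g_{I\cap I_a}\wedge(g_{i_1}\pm c'g_{i'_1})\wedge(g_{i_2}+g_{i'_2})
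\wedge\cdots\wedge(g_{i_k}+g_{i'_k}).$$
No marked set other than $I$ and $I_a$ contains $I\cap I_a$. So, for a
suitable sign, $w_I$ is $\pm(g_I-c'g_{I_a})$ plus a combination of unmarked
basis elements. The $w_I$ and the unmarked basis elements form the set
$\mathcal D$.
\end{proof}

For $w\in\mathcal D$, let $P_w\subset P$ be generated by $h_1,\ldots,h_N$.
Since $\sigma(w)=0$, the classes $\alpha_a$ restrict to zero on $P_w$. An
invariant monomial in the cohomology of $P_w$ has degree at most $2N$ or at
least $3N$. Hence
\begin{equation}\label{eq:gap}
H^{2N+1}(P_w,\OO)^\Delta=H^{2N+2}(P_w,\OO)^\Delta=0.
\end{equation}

We must next show that no Massey product obstructs the relations of Lemma
\ref{lm:sigma}. For this we introduce a measure of the size of a cochain.

Let $P'$ be a free $\ZZ/q$-module of rank $r$ with basis $g_i$. Put
$\delta_i=g_i-1\in\OO[P']$. The monomials $\delta^\mu$ with $0\le\mu_i<q$ form
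a basis of $\OO[P']$, and we set
$$\nu\Big(\sum c_\mu\delta^\mu\Big)=\min_\mu\big(v_p(c_\mu)+|\mu|/q\big).$$
Since $\delta_i^q$ is divisible by $p$, we have $\nu(ab)\ge\nu(a)+\nu(b)$. It
follows that $\{\nu\ge s\}$ is the sum of the ideals $p^i\mathfrak m^l$ with
$i+l/q\ge s$, where $\mathfrak m$ is the augmentation ideal. In particular,
group homomorphisms do not decrease $\nu$.

A normalized cochain $f\in C^m(P',\OO)$ is an $m$-linear form on
$\mathfrak m$. Its \emph{height} $\hgt f$ is the least number such that
$$v_p\big(f(a_1,\ldots,a_m)\big)\ge\nu(a_1)+\cdots+\nu(a_m)-\hgt f
\quad\text{for all }a_i\in\mathfrak m.$$
For the cup product, $\hgt(ff')\le\hgt f+\hgt f'$. Taking linear combinations,
the differential, restriction and averaging over $\Delta$ do not increase
heights.

\begin{lemma}\label{lm:ht}
Let $f\in C^m(P',\OO)$ be a cocycle, $m>0$.
\begin{enumerate}
\item If $f$ is a coboundary, then $f=du$ with $\hgt u\le\hgt f+2$.
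\item If $\hgt f\le(m-r)/2-2$, then $f$ is a coboundary.
\item The classes $\alpha_a$ and $\gamma_j$ have representatives of height at
most $2$ and $3$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
The periodic resolution of a cyclic factor has differentials $\delta$ and
$\sum_{i=1}^q\binom qi\delta^{i-1}$, alternately. Give its generator of degree
$2k+e$, where $e\in\{0,1\}$, the value $\nu=k+e/q$. This resolution has an
$\OO$-linear contraction. From even to odd degree it sends
$\delta^i\mapsto\delta^{i-1}$ for $0<i<q$, from odd to even degree it sends
$\delta^{q-1}\mapsto1$, and it kills the other basis elements. Neither the
differential nor the contraction decreases $\nu$. The same is therefore true
of the tensor product of $r$ such resolutions. It is also true of the
normalized bar resolution with its usual contraction. So the comparison maps
between these two resolutions and the homotopies for their composites, built
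from the contractions, do not decrease $\nu$.

Hence we may replace $C^\bullet(P',\OO)$ by
$\bigwedge(x_i)\otimes\OO[y_i]$, with
$$\hgt(c\,x_Iy^\mu)=|I|/q+|\mu|-v_p(c).$$
The differential is $q\partial$, where $\partial$ is the derivation with
$\partial x_i=y_i$ and $\partial y_i=0$. In positive degrees $\partial$ has a
contraction $\kappa$ which either kills a monomial or replaces one $y_i$ by
$x_i$. It does not increase heights. A cocycle $f$ divisible by $q$ is thus
the coboundary of $\kappa f/q$, which has height at most $\hgt f+2$. This
gives (1).

A monomial of degree $m$ has $|\mu|\ge(m-r)/2$. So under the hypothesis of (2)
the cocycle is divisible by $q$. For (3), the classes $\beta x_I$ and
$\gamma_j$ are represented by $\partial x_I$ and $\partial(y_jx_S)$, and
$q>2N$.
\end{proof}

Let $\hat U$ be the free differential graded $\OO$-algebra on the letters
$a\in\mathcal A$, of degree $N$, and letters $t_j$, of degree $2N+1$, with
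$da=0$ and $dt_j=r_j$. It maps to $U$ by $t_j\mapsto0$. A \emph{twisting
cochain} in a cochain algebra $\mathcal C$ is a family
$\tau_v\in\mathcal C^{\deg v+1}$, indexed by the nonempty words $v$ in these
letters, such that $\tau=\sum\tau_v\otimes v$ satisfies $d\tau+\tau^2=0$. The
coefficient of $v$ in this equation reads
\begin{equation}\label{eq:mc}
d\tau_v=o_v,\qquad
o_v=\sum_{v=v'v''}\pm\tau_{v'}\tau_{v''}+\sum\pm c^j_{ab}\,\tau_{v^*},
\end{equation}
where $v^*$ is obtained from $v$ by replacing two adjacent letters $ab$ by
$t_j$. If \eqref{eq:mc} holds for all shorter words, then $o_v$ is a cocycle.
This follows from the identity $dR=R\tau-\tau R$ for $R=d\tau+\tau^2$.

Let $BP/\Delta$ be the orbit simplicial set of the nerve of $P$. Attach to it
a cone on $BP_w/\Delta$ for each $w\in\mathcal D$, and call the result
$\mathcal Y_0$. Let $\mathcal C$ be the algebra of normalized cochains of
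$\mathcal Y_0$ over $\OO$. For $m\ge2$, an element of $\mathcal C^m$ is a pair
$(f,(f_w))$ of invariant cochains $f\in C^m(P,\OO)$ and
$f_w\in C^{m-1}(P_w,\OO)$. We have
$$d(f,(f_w))=(df,(f|_{P_w}-df_w)),\qquad
(f,(f_w))(f',(f'_w))=(ff',(f_w\,f'|_{P_w})).$$
The height of a pair is the largest height of its components.

\begin{prop}\label{pr:tw}
There is a twisting cochain in $\mathcal C$ such that the first component of
$\tau_a$ represents $\alpha_a$, for all $a\in\mathcal A$.
\end{prop}
\begin{proof}
Let $l$ be the length of a word $v$, and let $n$ be its length when each $t_j$
is counted twice. By induction on $l$ we construct $\tau_v$ with
$$\hgt\tau_v\le4n+4l-4.$$
All cochains are made invariant by averaging over $\Delta$.

The classes $\alpha_a$ and $\gamma_j$ vanish on each $P_w$, the latter by
\eqref{eq:gap}. By Lemma \ref{lm:ht} they extend to cocycles of $\mathcal C$
of heights at most $4$ and $5$. Take these as $\tau_a$ and $\pm\tau_{t_j}$,
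with the sign chosen so that the first component of $o_{ab}$ represents
$\pm(\alpha_a\alpha_b-\sum c^j_{ab}\gamma_j)=0$.

Let $l\ge2$. The cocycle $o_v=(f,(f_w))$ has degree $m\ge nN+2$ and height at
most $4n+4l-8\le8n-8$. First we solve $du=f$. For $n=2$ this is possible by
the choice just made. For $n\ge3$ it is possible by Lemma \ref{lm:ht}(2),
since $N\ge33$ gives
$$8n-8\le\frac{(n-2)N+3}2-2\le\frac{m-(2N-1)}2-2.$$
By Lemma \ref{lm:ht}(1) we may take $\hgt u\le\hgt o_v+2$.

Next we solve $du_w=u|_{P_w}-f_w$. The right side is an invariant cocycle of
degree $m-1$. For $n=2$ it is a coboundary by \eqref{eq:gap}. For $n\ge3$ it
is a coboundary by Lemma \ref{lm:ht}(2), since
$$8n-6\le\frac{(n-1)N+1}2-2\le\frac{(m-1)-N}2-2.$$
We may take $\hgt u_w\le\hgt o_v+4$. Then $\tau_v=(u,(u_w))$ satisfies
\eqref{eq:mc} and the required bound.
\end{proof}

\section{A quandle with unbounded torsion}

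Let $\tilde G=\ZZ^N\times K$, and let $z_1,\ldots,z_N$ be the basis of
$\ZZ^N$. Let $X$ be the augmented rack over $\tilde G$ defined by the
following pairs:
\begin{enumerate}
\item[(a)] $(\tilde G,z_l)$, for $l=1,\ldots,N$;
\item[(b)] $(\ZZ^N\times\Delta,\zeta)$, where $\zeta$ generates $\Delta$;
\item[(c)] $(\ZZ^N\times P_w,h_N)$, for
$w=h_1\wedge\cdots\wedge h_N\in\mathcal D$;
\item[(d)] $(H_a,z_Ng_{s_N})$, for $a\in\mathcal A$, where
$I_a=\{s_1,\ldots,s_N\}$ and $H_a\simeq\ZZ^N$ is generated by
$z_1g_{s_1},\ldots,z_Ng_{s_N}$.
\end{enumerate}
The conjugates of $\zeta$ generate $K$. In each pair the element is central in
the subgroup, and the subgroup contains $q\ZZ^N$. So $X$ is a finite quandle.
Put
$$Y=Y(\tilde G,X),\qquad\HH=H_\bullet(\Omega Y,\OO).$$
We will apply Proposition \ref{pr:crit} to $\HH$, and we need two lemmas.

We use the theorem of Adams \cite{ad}: for a simply connected space, the loop
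space homology is, as an algebra, the homology of the cobar construction on
the normalized chains of the Eilenberg subcomplex. The cobar construction is
the free algebra on the desuspended reduced chains, with differential given by
the boundary and the reduced coproduct. A twisting cochain on the space
defines a homomorphism from it to $\hat U$.

\begin{lemma}\label{lm:rho}
There are classes $\hat\alpha_a\in H^{N+1}(Y,\OO)$ restricting to $\alpha_a$
on $BK$, and a homomorphism of graded algebras $\rho:\HH\to U$, such that
$\rho(h)=\sum_a\langle\hat\alpha_a,h'\rangle a$ for $h\in\HH_N$, where
$h'\in H_{N+1}(Y,\OO)$ is the homology suspension of $h$.
\end{lemma}
\begin{proof}
Consider the composite
$B\tilde G\to BK=BP\times_\Delta E\Delta\to BP/\Delta\subset|\mathcal Y_0|$.
For each $a$, attach to $|\mathcal Y_0|$ a cone on the $N$-dimensional torus
$BH_a$ along this map, and call the result $\mathcal Y$. The restriction from
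the singular cochains of $\mathcal Y$ to $\mathcal C$ is surjective, and its
kernel has no cohomology in degrees $\ge N+2$. Each equation \eqref{eq:mc} is
in degree $\ge N+2$. So the twisting cochain of Proposition \ref{pr:tw} lifts
to $\mathcal Y$, by induction on the length of words.

The map $B\tilde G\to\mathcal Y$ extends over each piece $BH\times D^2$ of
$Y$. For (a), its restriction to $BH\times S^1$ factors through $BH$. For (b)
it factors through $B\Delta$, which is mapped to a point. For (c) and (d) it
factors through a space which has been coned off.

Pull the twisting cochain back to $Y$, and let $\hat\alpha_a$ be the class of
$\tau_a$. We obtain $\rho:\HH\to H_\bullet(\hat U)\to U$, and the formula
holds up to a sign independent of $h$. The automorphism $a\mapsto-a$ of $U$
corrects the sign if necessary.
\end{proof}

Since $H_1(K,\OO)=0$, the Bousfield--Kan $\OO$-completion $K^+$ of $BK$ is a
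simply connected $p$-local space with the same $\OO$-homology as $BK$
\cite[VII.3.2]{bk}. The inclusion $BK\subset Y$ induces a map
$f:K^+\to Y_{(p)}$. By our description of the cohomology of $K$, the space
$K^+$ is $(N-1)$-connected, its homology with coefficients in $\ZZ/q$ is free,
and $H_N(K^+,\OO)=\bigwedge^NP$. The Bockstein
$$\beta:H_{N+1}(K^+,\ZZ/q)\to H_N(K^+,\OO)$$
is surjective. Its kernel consists of reductions of integral classes, all of
which are torsion.

For $0<i\le N+2$, the suspension $H_{i-1}(\Omega K^+)\to H_i(K^+)$ is an
isomorphism on reduced homology, with any coefficients. For $v\in H_i(K^+)$,
let $\bar v\in H_{i-1}(\Omega Y)$ be the image under $\Omega f$ of its
desuspension.

\begin{lemma}\label{lm:kill}
\begin{enumerate}
\item $\bar v=0$ for all $v\in H_N(K^+,\OO)$.
\item For each $w\in\mathcal D$ there is $v_w\in H_{N+1}(K^+,\ZZ/q)$ with
$\beta v_w=\pm w$ and $\bar v_w=0$.
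\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $Z$ is a complex and $u:Z\times S^1\to K^+$ is a map such that
$u|_Z$ is null-homotopic and $fu$ extends over $Z\times D^2$. Then $u$ factors
up to homotopy through $(Z\times S^1)/Z=\Sigma Z_+$. The composite
$\Sigma Z_+\to Y_{(p)}$ extends over the contractible space $(Z\times D^2)/Z$.
Hence its adjoint $Z_+\to\Omega Y_{(p)}$ is null-homotopic. So $\bar v=0$ for
every class $v=u_*(\lambda\times[S^1])$ of degree $N$ or $N+1$.

Let $w\in\mathcal D$, and let $P'$ be generated by $h_1,\ldots,h_{N-1}$. Take
for $Z$ the $N$-skeleton of $BP'$, with the circle mapped by $h_N$. Then $fu$
extends, by (c). The homotopy class of $u|_Z$ is determined by the induced map
on $H^N(\,\cdot\,,\ZZ/q)$, by the Hopf--Whitney theorem. This map is zero,
because the $x_I$ with $|I|=N$ vanish on $P'$. Taking
$\lambda=h_1\wedge\cdots\wedge h_{N-1}$, we get $\bar w=0$. Taking a class
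modulo $q$ whose Bockstein is this $\lambda$, we get $v_w$.

Now write $B\tilde G=(S^1)^N\times BK$. By (a), the map
$B\tilde G\times S^1\to Y$ which rotates the $l$-th circle extends over
$B\tilde G\times D^2$. So the inclusion $B\tilde G\to Y$ is homotopic to its
composite with the projection collapsing the $l$-th circle. Applying this for
all $l$, it is homotopic to its composite with the projection onto $BK$.

Take $Z=(S^1)^{N-1}$, and let $u$ be given by $g_{s_1},\ldots,g_{s_N}$, where
$I_a=\{s_1,\ldots,s_N\}$. Then $u|_Z$ is null-homotopic, as $\dim Z<N$. By the
previous paragraph, $fu$ is homotopic to a restriction of the attaching map of
(d), so it extends. Thus $\bar g_{I_a}=0$. The $g_{I_a}$ and $\mathcal D$ span
$\bigwedge^NP$, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For $v\in H_{N+1}(K^+,\ZZ/q)$ we have
$\sum_a\langle\alpha_a,v\rangle a=\pm\sigma(\beta v)$, with a fixed sign.
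Choose $v_a$ with $\langle\alpha_b,v_a\rangle=\delta_{ab}$. By Lemma
\ref{lm:kill}(1), the Bockstein of $\bar v_a$ vanishes. So $\bar v_a$ is the
reduction of a class $\chi(a)\in\HH_N$. By Lemma \ref{lm:rho}, the linear map
$\rho\chi:W\to W$ is the identity modulo $q$, hence invertible. Composing
$\chi$ with its inverse, we arrange that $\rho\chi$ is the identity on $W$,
without changing $\chi$ modulo $q$. Extend $\chi$ to a homomorphism
$T(W)\to\HH$.

For any $v$, the Bockstein of $v-\sum_a\langle\alpha_a,v\rangle v_a$ lies in
$\ker\sigma$. So this class is a combination of the $v_w$ plus the reduction
of a torsion class. By Lemma \ref{lm:kill}(2),
\begin{equation}\label{eq:vbar}
\bar v\ \text{ is the reduction of an element of }\
\sum_a\langle\alpha_a,v\rangle\chi(a)+\tors\HH.
\end{equation}

Fix $j$. The monomial $y_j^2x_{S\setminus j}$ occurs in $\gamma_j$ with
coefficient $\pm1$, and it occurs in no other $\gamma_i$. Hence there is
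$\xi\in H_{2N+2}(K^+,\ZZ/q)$ with $\langle\gamma_i,\xi\rangle=\delta_{ij}$.
Let $\sum\xi'\otimes\xi''$ be its reduced coproduct. Consider the cobar
construction over $\ZZ/q$ on chains of $K^+$ which vanish in degrees
$1,\ldots,N-1$. It has no words of length $\ge3$ in degree $2N$, since
$3(N-1)>2N$. So the boundary of the desuspension of a cycle representing $\xi$
gives the relation
$$\sum(-1)^{\deg\xi'}\,\bar\xi'\,\bar\xi''=0\qquad\text{in }
H_{2N}(\Omega Y,\ZZ/q).$$
The terms with a factor coming from $H_N(K^+,\ZZ/q)$ vanish, by Lemma
\ref{lm:kill}(1). In the other terms both $\xi'$ and $\xi''$ have degree
$N+1$. By Lemma \ref{lm:sigma}(1),
$$\sum\langle\alpha_a,\xi'\rangle\langle\alpha_b,\xi''\rangle
=\pm\langle\alpha_a\alpha_b,\xi\rangle=\pm c^j_{ab},$$
with a sign independent of $a,b$. Substituting \eqref{eq:vbar}, we conclude
that $\chi(r_j)\in q\HH+\tors\HH$.

Propositions \ref{pr:crit} and \ref{pr:loop} now show that, for large $s$, the
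homology of $A(\tilde G,X)$ has an element of order $p^{s+1}$ in degree
$3N(p-1)p^s$. It remains to find it in the homology of a finite quandle.

The elements $z_l^q$ are central and act trivially on $X$. Let $A_l$ be the
ring of $X$ over $\tilde G/\langle z_1^q,\ldots,z_l^q\rangle$. We have exact
sequences
$$0\longrightarrow A_{l-1}\xrightarrow{\ z_l^q-1\ }A_{l-1}\longrightarrow
A_l\longrightarrow0,$$
in which the first map is zero on homology, by Lemma \ref{lm:triv}. So the
homology of $A(\tilde G,X)$ embeds in that of $A(G,X)$, where
$G=\tilde G/q\ZZ^N$ is finite.

Finally, let $X'=X\sqcup G$, where $G$ acts on the new orbit by left
multiplication and $\pi=1$ on it. This is a finite quandle. In its rack
complex, the summands of the boundary which delete the last entry, or an entry
in the new orbit, vanish. So the tuples $(x_1,\ldots,x_n,g)$ with $x_i\in X$
and $g\in G$ span a direct summand. By \eqref{eq:d}, this summand is $A(G,X)$
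shifted up by one. Hence $H_{n+1}(X')$ contains $H_n(A(G,X))$, and $X'$ is the
required quandle.
\end{proof}

\begin{remark}
We have made no effort to keep $N$ or the quandle small. The following
questions remain open.
\begin{itemize}
\item Does unbounded $p$-torsion occur for every prime $p$?
\item Can it occur when $G_X^0$ is abelian?
\end{itemize}
\end{remark}

\begin{thebibliography}{PY2}

\bibitem[Ad]{ad} J.F. Adams,
\emph{On the cobar construction},
Proc. Nat. Acad. Sci. USA \textbf{42} (1956), 409--412.

\bibitem[An]{an} D. Anick,
\emph{A loop space whose homology has torsion of all orders},
Pacific J. Math. \textbf{123} (1986), 257--262.

\bibitem[Av]{av} L. Avramov,
\emph{Torsion in loop space homology},
Topology \textbf{25} (1986), 155--157.

\bibitem[BK]{bk} A.K. Bousfield \& D.M. Kan,
\emph{Homotopy limits, completions and localizations},
Lecture Notes in Math. \textbf{304}, Springer, 1972.

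\bibitem[C]{cl} F.J.B.J. Clauwens,
\emph{The algebra of rack and quandle cohomology},
J. Knot Theory Ramifications \textbf{20} (2011), 1487--1535.

\bibitem[EG]{eg} P. Etingof \& M. Gra\~na,
\emph{On rack cohomology},
J. Pure Appl. Algebra \textbf{177} (2003), 49--59.

\bibitem[KM]{km} S. Krsti\'c \& J. McCool,
\emph{Presenting $GL_n(k\langle T\rangle)$},
J. Pure Appl. Algebra \textbf{141} (1999), 175--183.

\bibitem[LN]{ln} R.A. Litherland \& S. Nelson,
\emph{The Betti numbers of some finite racks},
J. Pure Appl. Algebra \textbf{178} (2003), 187--202.

\bibitem[N1]{n1} T. Nosaka,
\emph{On quandle homology groups of Alexander quandles of prime order},
Trans. Amer. Math. Soc. \textbf{365} (2013), 3413--3436.

\bibitem[N2]{n2} T. Nosaka,
\emph{Loop space models and integral homology of connected quandles},
\texttt{arXiv:2610.38066}.

\bibitem[PP]{pp} J.H. Przytycki \& K.K. Putyra,
\emph{The degenerate distributive complex is degenerate},
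\texttt{arXiv:1411.5905}.

\bibitem[PY1]{py1} J.H. Przytycki \& S.Y. Yang,
\emph{The torsion of a finite quasigroup quandle is annihilated by its order},
J. Pure Appl. Algebra \textbf{219} (2015), 4782--4791.
Also in \texttt{arXiv:1411.1727}.

\bibitem[PY2]{py2} J.H. Przytycki \& S.Y. Yang,
\emph{Annihilation of torsion in homology of finite $m$-AQ quandles},
J. Knot Theory Ramifications \textbf{25} (2016), 1642012.
Also in \texttt{arXiv:1510.03464}.

\bibitem[Pu]{pu} V. Puppe,
\emph{A remark on ``homotopy fibrations''},
Manuscripta Math. \textbf{12} (1974), 113--120.

\bibitem[SF]{sf} A. Saki \& U. Faghihi,
\emph{The inner group order annihilates torsion in the rack homology of a
finite connected quandle},
\texttt{arXiv:2612.00914}.

\end{thebibliography}
\end{document}
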